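\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\MM}{\mathbb M}
\newcommand{\VV}{\mathbb V}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Wcal}{\mathcal W}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\gc}{\mathfrak g^{\C}}
\newcommand{\bx}{\mathbf x}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\Hit}{\mathrm{Hit}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
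\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Err}{Err}

\title[The sharp semiclassical limit of Hitchin metrics]{The Sharp Range and Rate of the Semiclassical Limit of Parabolic Hitchin Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
As the parabolic weights $t\alpha$ tend to zero, the rescaled Hitchin metric on the moduli space of strongly parabolic Higgs bundles over a punctured sphere is known to converge to a hyperpolygon or quiver metric on regions of energy $O(t)$. We prove that its expansion in $t$ converges on a region of energy bounded independently of $t$. The estimates hold in every rank and for all flag types, they are uniform up to and on the stability walls, and they depend only logarithmically on the configuration of the punctures. For full flags we show that the metrics converge uniformly on the region of energy at most $\delta(t)$ if and only if $\delta(t)\to0$. For $t\ll\delta\ll1$ the error has exact order $\delta$, except that it has order $\delta^2$ for the equianharmonic four-punctured sphere and order $\delta^3$ for three punctures.
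\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The self-duality equations of Hitchin \cite{Hi87} equip moduli spaces of Higgs bundles with hyperk\"ahler metrics. On punctured surfaces the relevant solutions are the tame harmonic metrics of Simpson \cite{Sim}, and the hyperk\"ahler metric was constructed by Konno \cite{Ko93}. Evaluating it requires solving a nonlinear partial differential equation. One therefore looks for regimes in which a finite-dimensional model approximates it, and asks how far the approximation reaches.

We consider the moduli space $\Mcal(\alpha)$ of stable strongly parabolic $\mathrm{SL}(r,\C)$-Higgs bundles with weights $\alpha$ on the sphere with punctures $p_1,\dots,p_n$, and the \emph{semiclassical limit} $\Mcal(t\alpha)$, $t\to0$. The model is a star-shaped quiver variety $(\Xcal_\alpha,g^Q)$, which for $r=2$ is a hyperpolygon space \cite{Ko02}. Scaling the Higgs field by $t$ in the correspondence of Godinho--Mandini \cite{GM} gives open embeddings $\Gamma_t\colon\Xcal_\alpha\to\Mcal(t\alpha)$, and the metrics in question are
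\[
\hat g_t:=t^{-1}\,\Gamma_t^*g^{\Hit}.
\]

Building on work of Heller--Heller--Traizet \cite{HHT}, Heller--Heller--Meneses \cite[Theorems 5.3 and 5.4]{HHM1} proved for $r=2$ and generic $\alpha$ that $\hat g_t$ converges real analytically to $g^Q$ on regions where the energy satisfies $\Ecal\le Ct$. These regions correspond to compact subsets of $\Xcal_\alpha$. Fredrickson--Yae \cite{FY} independently obtained pointwise convergence. The recent paper \cite{HHM2} treats generic full-flag weights in every rank. There the convergence is locally uniform on $\Xcal_\alpha$ and on the moduli space $M_{0,n}$ of the punctures. Thus these results describe only a part of $\Mcal(t\alpha)$ that shrinks to a point, and they require the weights to avoid the walls and the punctures to stay apart.

We remove these three restrictions. Let $\Ecal^Q$ be the energy on $\Xcal_\alpha$. Put $p_n=\infty$, let $e^\ell$ be the ratio of the largest to the smallest distance between the other punctures, and set $L=1+\ell$. Our main result, Theorem~\ref{thm:main}, gives a constant $C$ \emph{depending only on $r$ and $n$} such that, for all flag types and all weights,
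\[
\hat g_t=g^Q+\sum_{k\ge1}t^kg^{(k)},\qquad |g^{(k)}|_{g^Q}\le\bigl(CL(|\alpha|+\Ecal^Q)\bigr)^k,
\]
wherever $CLt(|\alpha|+\Ecal^Q)<1$. By Proposition~\ref{prop:energy}, this region contains every stable Higgs bundle for which $L(t|\alpha|+\Ecal)$ is below a fixed constant.

The resulting range of convergence is optimal. For full flags and $t|\alpha|\ll\delta\ll1/L$, Theorem~\ref{thm:sharp} gives the two-sided estimate
\[
\sup_{\{\Ecal\le\delta\}}|\hat g_t-g^Q|_{g^Q}\;\asymp\;
\begin{cases}\ell\,\delta+\delta^2,& n\ge4,\\ \delta^3,& n=3,\ r\ge3,\end{cases}
\]
again with constants depending only on $r$ and $n$. In particular, for fixed punctures, $\hat g_t\to g^Q$ uniformly on $\{\Ecal\le\delta(t)\}$ \emph{if and only if} $\delta(t)\to0$. Optimality refers throughout to the natural identifications $\Gamma_t$, and we do not prove lower bounds for partial flags.

The proof has two steps. First, instead of deforming twistor lines of $\Xcal_\alpha$ one at a time, we lift the Deligne gluing to a symplectomorphism of a ball in the space of quiver representations. This yields a single K\"ahler metric on the ball, independent of the weights, whose reductions are the Hitchin metrics for all small weights. Second, we compare the reductions of this metric with those of the flat one. The linearized moment map degenerates near reducible representations, and these are approached near the walls and, after rescaling, at infinity in $\Xcal_\alpha$. We introduce norms adapted to the base point in which the implicit function theorem nevertheless holds with uniform constants. This estimate is the main new ingredient.

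Several of our tools come from earlier work. The loop group approach is that of \cite{DPW,HHT,HHM1}, and the passage from a gluing map to a metric is the twistor construction of \cite{HKLR}. The function $S$ in Section~\ref{sec:gluing} is, up to normalization, Brown's generating series of single-valued polylogarithms \cite{Br}. Its relation to the Hitchin metric was found in \cite{HHM2}. That paper also uses Nahm's equations at the punctures and finds the leading Hamiltonians of the gluing, which involve logarithms, the Bloch--Wigner function and $\zeta(3)$. We rederive these Hamiltonians in our normalization. The symplectic nature of monodromy maps is classical \cite{AM,Hi97}. The flow in Section~\ref{sec:leg} and its relation to Nahm's equations are known from ABJM theory, see \cite{ST}. Testing a moment map equation against spectral projections is an idea familiar from \cite{UY}.

\noindent\textbf{Organization of the paper.}
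Section~\ref{sec:higgs} collects the facts on Higgs bundles that we use. Section~\ref{sec:quiver} introduces the quiver varieties and proves the uniform perturbation result for their metrics; the underlying linear estimate is in Appendix~\ref{app}. Section~\ref{sec:twistor} constructs the metric on the ball and identifies its reductions. The main theorems are stated and proved in Section~\ref{sec:limit}.

\section{Parabolic Higgs bundles and their twistor theory}\label{sec:higgs}

This section fixes our normalizations and recalls how the Hitchin metric is read off from families of Fuchsian systems.

\subsection{Strongly parabolic Higgs bundles}
Fix $r\ge2$ and $n\ge3$. Given distinct points $p_1,\dots,p_n\in\CP^1$, with complement $\Sigma_0$, choose the affine coordinate $z$ so that
\[
p_1=0,\qquad p_n=\infty,\qquad \min_{i<j<n}|p_i-p_j|=1 .
\]
Put
\[
\ell=\log\max_{i<j<n}|p_i-p_j|,\qquad L=1+\ell .
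\]
Then $\ell=0$ exactly when $n=3$, or when $n=4$ and $p_1,p_2,p_3$ form an equilateral triangle (the equianharmonic case). We use the local coordinates $z_j=z-p_j$ for $j<n$ and $z_n=e^\ell/z$. The disc $|z_j|<1$ contains no puncture other than $p_j$.

A parabolic structure on a rank $r$ bundle $E$ with trivial determinant consists of flags $E_{p_j}=F_{j0}\supsetneq\dots\supsetneq F_{jm_j}\supsetneq0$, with $m_j\ge1$ and $d_{jk}=\dim F_{jk}$, and of weights $\alpha_{j0}<\dots<\alpha_{jm_j}$. The weight $\alpha_{jk}$ belongs to $F_{jk}/F_{j,k+1}$. Counted with multiplicity, the weights at each puncture sum to zero, and $|\alpha|$ denotes the sum of the absolute values of all weights. A strongly parabolic Higgs field is a trace-free logarithmic $\End E$-valued $1$-form $\Phi$ whose residue at $p_j$ maps $F_{jk}$ into $F_{j,k+1}$. It is stable if every proper nonzero invariant subbundle has negative parabolic degree. For $|\alpha|<1$ let $\Mcal(\alpha)$ be the moduli space of stable pairs.

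\textbf{Convention.} The weights are not assumed generic. Unless stated otherwise, the positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $r$ and $n$. They may change from line to line.

\subsection{The Hitchin metric}
A Hermitian metric $h$ on $E|_{\Sigma_0}$ is \emph{tame} if near each $p_j$ it is mutually bounded with the model metric, for which a holomorphic frame adapted to the flag is orthogonal with squared lengths $|z_j|^{2\alpha_{jk}}$. By \cite{Sim}, a stable pair has a tame metric, unique up to a constant factor, for which
\[
\nabla^\lambda=D_h+\lambda^{-1}\Phi+\lambda\Phi^{*_h}
\]
is flat for all $\lambda\in\C^*$. The $L^2$-metric on $\Mcal(\alpha)$ is hyperk\"ahler \cite{Ko93,BB}. On a harmonic representative $(\dot a,\dot\Phi)$ of a tangent vector, where $\dot a=\dot D_h^{0,1}$, we normalize it, together with the energy, by
\[
g^{\Hit}=\frac{i}{2\pi}\int\tr(\dot a^*\wedge\dot a+\dot\Phi\wedge\dot\Phi^*),\qquad
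\Ecal=\frac{i}{2\pi}\int\tr(\Phi\wedge\Phi^{*_h}).
\]
Other normalizations in the literature differ by constant factors. Up to a factor, $\Ecal$ is the moment map of the circle action on $\Phi$ \cite{Hi87}. Real scaling of $\Phi$ is therefore its gradient flow, and $\Ecal(E,s\Phi)$ is non-decreasing in $s>0$.

\subsection{The twisted symplectic form}
The form
\[
\varpi_\lambda(\delta_1,\delta_2)=\frac{i}{2\pi}\int\tr(\delta_1\nabla^\lambda\wedge\delta_2\nabla^\lambda)
\]
is a Laurent polynomial in $\lambda$ with constant term $-2i\omega^{\Hit}$. Here $\omega^{\Hit}$ is the K\"ahler form for the complex structure of $\Mcal(\alpha)$. We use the standard fact that $\varpi_\lambda$ is the pull-back, by the monodromy of $\nabla^\lambda$, of the Atiyah--Bott--Goldman form on the space of representations with fixed local conjugacy classes; see \cite[Section 2.5]{HHM1} and \cite{HHT}. That is, the integral can be computed in any gauge once one of the two variations is represented by a compactly supported form.

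Suppose that, along a family in $\Mcal(\alpha)$, the connection $\nabla^\lambda$ is gauge equivalent to a Fuchsian system $\nabla=d+\xi$ whose residues $R_j$ are semisimple with eigenvalues $\alpha_{jk}$. Write $\delta_1R_j=[X_j,R_j]$. Then
\begin{equation}\label{eq:KKS}
\varpi_\lambda(\delta_1,\delta_2)=\sum_j\tr(X_j\,\delta_2R_j).
\end{equation}
Indeed, the eigenvalues of $R_j$ differ by less than $1$, so near $p_j$ we have $\delta_1\xi=-\nabla f_j$ with $f_j$ holomorphic and $f_j(p_j)=X_j$. With cut-off functions $\chi_j$, the form $\delta_1\xi+\nabla\sum\chi_jf_j$ has compact support in $\Sigma_0$, and Stokes' theorem gives \eqref{eq:KKS}.

\section{Star-shaped quiver varieties}\label{sec:quiver}

We now describe the model spaces. We then estimate how their metrics change when the flat K\"ahler potential is perturbed.

\subsection{The hyperk\"ahler quotient}
Let $V_{j0}=V_0=\C^r$ and $V_{jk}=\C^{d_{jk}}$ for $1\le k\le m_j$. Let $\MM$ be the space of tuples $x=(v,w)$ of linear maps
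\[
v_{jk}\colon V_{jk}\to V_{j,k-1},\qquad w_{jk}\colon V_{j,k-1}\to V_{jk},
\]
with the Hilbert--Schmidt norm and the symplectic form $\Omega=\sum\tr(dv_{jk}\wedge dw_{jk})$. We regard all arrows as endomorphisms of $\VV=V_0\oplus\bigoplus_{j,\,k\ge1}V_{jk}$. The dual $\MM^*$ consists of tuples of reversed arrows, paired with $\MM$ by the sum of traces $\langle\cdot,\cdot\rangle$. Thus $x^*\in\MM^*$ and $\langle x,x^*\rangle=|x|^2$.

The algebra $\mathfrak a$ of block diagonal endomorphisms of $\VV$ acts on $\MM$ and $\MM^*$ by commutators. We write $\eta x$ for this action and $|\eta|$ for its operator norm. Let $G$ be the unitary group of $\mathfrak a$ modulo scalars, and identify $\gc$ with the trace-free part of $\mathfrak a$. The moment maps are
\[
\mu_\C=\sum[v_{jk},w_{jk}],\qquad \mu=\sum\bigl([v_{jk},v_{jk}^*]+[w_{jk},w_{jk}^*]\bigr).
\]
They satisfy $\Omega(\eta x,\cdot)=d\tr(\eta\mu_\C)$ and $\tr(\eta\mu(x))=\langle\eta x,x^*\rangle$.

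Put $\theta_{jk}=\alpha_{jk}-\alpha_{j,k-1}>0$. Let $\theta=\theta(\alpha)\in\mathfrak a$ be the trace-free central element which equals $-\sum_j\alpha_{j0}$ on $V_0$ and $-\theta_{jk}$ on $V_{jk}$. Set
\[
Z_\alpha=\{\mu_\C=0,\ \mu=\theta\},\qquad \Xcal_\alpha=Z_\alpha^{\reg}/G,
\]
where $Z_\alpha^{\reg}$ is the set of points with trivial stabilizer. This is the smooth locus of a Nakajima quiver variety \cite{Nak}, and $g^Q$ denotes its quotient metric.

Call $x$ \emph{stable} if $\tr(\theta|_U)>0$ for every proper nonzero subrepresentation $U\subset\VV$. By the Kempf--Ness theorem for quivers \cite{King,HW}, $\Xcal_\alpha$ is the space of stable $G^\C$-orbits in $\mu_\C^{-1}(0)$. The same holds for the level $\theta=0$, whose level set we denote by $Z_0$; there stable means simple.

For $x\in Z_\alpha$ consider the bilinear form
\[
q(\gamma,\eta)=\langle\eta\gamma x,x^*\rangle=-\langle\gamma x,\eta x^*\rangle
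\]
on $\mathfrak a$, where $\eta\gamma x$ means $\eta(\gamma x)$. It is symmetric because $\theta$ is central, and $q(\eta,\eta^*)=|\eta x|^2$. Hence $q$ is real on Hermitian elements. If $\eta=\eta_1+i\eta_2$ with $\eta_1,\eta_2$ Hermitian, then
\begin{equation}\label{eq:star}
|\eta x|^2=|\eta^*x|^2=|\eta x^*|^2=|\eta_1x|^2+|\eta_2x|^2 .
\end{equation}
In particular $q$ is nondegenerate on $\gc$ if $x\in Z_\alpha^{\reg}$.

Let $\eta$ be Hermitian, and let $P\in\mathfrak a$ be the spectral projection onto the part of its spectrum on $\VV$ that lies above a gap of length $a$. Splitting the arrows into blocks between eigenspaces of $\eta$ gives
\begin{equation}\label{eq:gap}
q(\eta,P)\ge a\,|Px|^2 .
\end{equation}
Moreover $|\eta|\le a\dim\VV$ if $a$ is the longest gap.

We define
\[
\Ecal^Q=|w|^2,\qquad \varrho=|\alpha|+\Ecal^Q,\qquad
\varsigma(x)=\min_{0\ne\eta\in\gc}\frac{|\eta x|}{|\eta|},\qquad
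\Delta(\alpha)=\min_{P}|\tr(\theta P)|,
\]
where $P$ runs over the orthogonal projections in $\mathfrak a$ other than $0$ and $1$. For $r=2$, the condition $\Delta(\alpha)>0$ is the genericity assumed in \cite{HHM1}.

\begin{lemma}\label{lem:size}
Let $x\in Z_\alpha$.
\begin{enumerate}
\item[(a)] $|x|^2=2\Ecal^Q+\sum k\,d_{jk}\theta_{jk}$. In particular $|x|^2\asymp\varrho$.
\item[(b)] If every nonempty product of arrows of $x$ has trace zero, then $|x|^2\le C|\alpha|$.
\item[(c)] $\varsigma(x)^2\ge c\,\Delta(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $\eta=-k$ on $V_{jk}$. Then $\eta x=(v,-w)$, so $|v|^2-|w|^2=\tr(\eta\theta)$.

In (b), the arrows generate an algebra $\mathcal N$ without unit, all of whose elements are nilpotent. So $\mathcal N$ is nilpotent. Let $\eta\in\mathfrak a$ equal $k$ on the orthogonal complement of $\mathcal N^{k+1}\VV$ in $\mathcal N^k\VV$. All $\eta$-weights occurring in $x$ are at least $1$, hence $|x|^2\le\tr(\eta\theta)\le C|\alpha|$.

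For (c), a projection $P$ acts on $\MM$ with eigenvalues $0,\pm1$, so $|\tr(\theta P)|\le|Px|^2$. By \eqref{eq:gap} and Cauchy--Schwarz, $|\eta x|\ge a|Px|\ge c|\eta|\Delta(\alpha)^{1/2}$ for Hermitian $\eta$. The general case follows from \eqref{eq:star}.
\end{proof}

\subsection{Quiver representations and Higgs bundles}
To a stable $x\in\mu_\C^{-1}(0)$ we assign the Higgs bundle $\Gamma(x)$ with $E=\mathcal O\otimes V_0$, flags $F_{jk}=\operatorname{im}(v_{j1}\cdots v_{jk})$ and residues $v_{j1}w_{j1}$. The following is known; see \cite{GM}, \cite{Yae} and \cite[Proposition 2.15]{HHM2}. We recall the argument to show that genericity plays no role.

\begin{proposition}\label{prop:Gamma}
If $|\alpha|<1$, then $\Gamma$ maps $\Xcal_\alpha$ biholomorphically onto the open subset of $\Mcal(\alpha)$ where $E$ is trivial.
\end{proposition}

\begin{proof}
The equation $\mu_\C=0$ says that $\sum_jv_{j1}w_{j1}=0$ and $w_{jk}v_{jk}=v_{j,k+1}w_{j,k+1}$. The kernels of the maps $v_{j1}\cdots v_{jk}$ form a subrepresentation, which violates stability unless it is zero. Orbits with all $v_{jk}$ injective correspond, also in families, to strongly parabolic Higgs bundles with trivial $E$.

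For such an orbit, a subrepresentation satisfies $U_{jk}\subset U_0\cap F_{jk}$, where $U_0\subset V_0$ is $\Phi$-invariant. Thus $\tr(\theta|_U)\ge-\operatorname{pardeg}(\mathcal O\otimes U_0)$, with equality exactly for the subrepresentation $U_{jk}=U_0\cap F_{jk}$. A nonconstant subbundle has parabolic degree at most $-1+|\alpha|<0$. So the two notions of stability agree.
\end{proof}

For arbitrary $\alpha$ and $t|\alpha|<1$ we put $\Gamma_t(x)=\Gamma(\sqrt t\,x)\in\Mcal(t\alpha)$.

\subsection{Perturbing the K\"ahler potential}\label{sec:perturb}
Let $K_k$, $k\ge1$, be $G^\C$-invariant polynomials on $\MM\oplus\MM^*$, homogeneous of degree $2k+2$ and real at the points $(y,y^*)$. Assume that for some $\Lambda\ge0$
\begin{equation}\label{eq:Kk}
|K_k(y,y')|\le\Lambda^k(|y|+|y'|)^{2k+2}.
\end{equation}
Put $K^t=\langle y,y'\rangle+\sum_kt^kK_k(y,y')$. For real $t$ we also view $K^t$ as the function $K^t(y,y^*)$ of $y$, and define its moment map by $\tr(\eta\mu^t(y))=\partial K^t(\eta y)$.

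For $x\in Z_\alpha^{\reg}$ we identify a neighbourhood of $[x]$ in $\Xcal_\alpha$ with a neighbourhood of $x$ in the slice $\mu_\C^{-1}(0)\cap(x+(\gc x)^\perp)$. Norms and covariant derivatives of tensors on $\Xcal_\alpha$ always refer to $g^Q$.

\begin{proposition}\label{prop:perturb}
Let $x\in Z_\alpha^{\reg}$. For real $t$ with $\Lambda|t||x|^2<c$ and for $y$ near $x$, there is a Hermitian element $\gamma(y,t)\in\gc$, real analytic in $(y,t)$, such that $\tilde y=e^{\gamma/2}y$ satisfies
\[
\mu^t(\tilde y)=\theta,\qquad\text{and}\qquad|\gamma(x,t)|\le C\Lambda|t||x|^2 .
\]
The pull-back of $\frac i2\partial\bar\partial K^t$ to the slice under $y\mapsto\tilde y$ is a $(1,1)$-form. Its associated symmetric tensor is a convergent series $g^Q+\sum_{k\ge1}t^kg^{(k)}$, and at $x$
\begin{equation}\label{eq:coeff}
|\nabla^mg^{(k)}|\le C_m\,\varsigma(x)^{-m}\,(C\Lambda|x|^2)^k\qquad(m\ge0),
\end{equation}
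where $C_m$ depends only on $m,r,n$. The tensor $g^{(k)}$ depends only on $K_1,\dots,K_k$, and vanishes if they do.
\end{proposition}

\begin{proof}
Replacing $(x,\theta,t)$ by $(x/|x|,\theta/|x|^2,t|x|^2)$, we may assume $|x|=1$.

\emph{Step 1: adapted norms.} For $u$ in $\MM$ or $\MM^*$ and $\gamma\in\gc$ put
\begin{equation}\label{eq:norms}
\|u\|_x=|u|+\sup_{\eta}\frac{|\eta u|}{|\eta x|},\qquad
\|\gamma\|_x=|\gamma|+\sup_{\eta}\frac{|[\gamma,\eta]x|}{|\eta x|},
\end{equation}
where $0\neq\eta\in\gc$. By \eqref{eq:star} we have $\|x\|_x=\|x^*\|_x=2$ and $\|\gamma^*\|_x=\|\gamma\|_x$. The identity $\eta\gamma u=[\eta,\gamma]u+\gamma\eta u$ gives $\|\gamma u\|_x\le\|\gamma\|_x\|u\|_x$.

\emph{Step 2: the complexified equation.} Let $\|\gamma\|_x,\|u\|_x,\|u'\|_x<1$, and let $t$ be complex with $\Lambda|t|<c$. The points $y_1=e^\gamma(x+u)$ and $y'=x^*+u'$ have $\|\cdot\|_x$-norm less than $10$. On $\{|y|,|y'|<10\}$ the mixed Hessian $B=\partial_y\partial_{y'}K^t$ equals $\langle\cdot,\cdot\rangle+O(\Lambda|t|)$. Define $F(\gamma,u,u',t)\in\gc$ by
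\[
q(F,\eta)=\partial_yK^t(y_1,y')(\eta y_1)-\tr(\theta\eta)\qquad\text{for all }\eta .
\]
Apply Lemma~\ref{lem:key} to $K^t$ at $(y_1,y')$ and to $\langle\cdot,\cdot\rangle$ at $(x,x^*)$. It gives $\|F\|_x\le C$.

The map $F$ is holomorphic, $F(0)=0$, and $\partial_\gamma F(0)$ is the identity. Cauchy's estimates hold with absolute constants in any normed space, so the first two derivatives of $F$ are bounded by $C$ on the domain of half the size, with $\Lambda t$ as the last variable. The contraction principle now gives a holomorphic solution $\gamma(u,u',t)$ of $F=0$ on a domain
\begin{equation}\label{eq:domain}
\|u\|_x,\ \|u'\|_x,\ \Lambda|t|<c .
\end{equation}
It satisfies $\|\gamma\|_x\le C(\|u\|_x+\|u'\|_x+\Lambda|t|)$ and is the only solution in a $\|\cdot\|_x$-ball of fixed radius.

\emph{Step 3: the reduced potential.} Put $y=x+u$. As $\theta$ is central, the equation $F=0$ says that $\gamma$ is a critical point of
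\begin{equation}\label{eq:KN}
\gamma\longmapsto K^t(e^\gamma y,y')-\tr(\theta\gamma).
\end{equation}
Let $\Kcal(y,y',t)$ be the critical value. Suppose that $t$ is real and $y'=y^*$. Replacing $\gamma$ by $\gamma^*$ conjugates \eqref{eq:KN}, so $\gamma=\gamma^*$ by uniqueness. Acting on $(e^\gamma y,y^*)$ by $e^{-\gamma/2}$ shows that $\mu^t(\tilde y)=\theta$. It follows that $y\mapsto\tilde y$ pulls the form $\partial K^t$ back to $\partial\Kcal+\frac12d\tr(\theta\gamma)$. Hence it pulls $\partial\bar\partial K^t$ back to $\partial\bar\partial\Kcal$. For $t=0$ this gives the K\"ahler form of $g^Q$ on the slice.

\emph{Step 4: the Hessian in the Euclidean norm.} We claim that on \eqref{eq:domain}
\begin{equation}\label{eq:hess}
|\partial_y\partial_{y'}\Kcal(\dot u,\dot u')|\le C|\dot u||\dot u'| .
\end{equation}
The bilinear form $b=B(e^\gamma\cdot,\cdot)$ is as close to $\langle\cdot,\cdot\rangle$ as we wish if $c$ is small. The variation of $y_1$ in the direction $\dot u$ has the form $e^\gamma(\dot u+\eta y)$ with $\eta\in\gc$. We have $\partial_{y'}\Kcal=\partial_{y'}K^t(y_1,y')$, and by invariance the equation $F=0$ reads $\partial_{y'}K^t(y_1,y')(\eta'y')=-\tr(\theta\eta')$ for all $\eta'$. Differentiating both identities gives
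\[
\partial_y\partial_{y'}\Kcal(\dot u,\dot u')=b(\dot u+\eta y,\dot u'),\qquad b(\dot u+\eta y,\eta'y')=0 .
\]
Take $\eta'=-\eta^*$. By \eqref{eq:domain}, the vectors $\eta y$ and $\eta'y'$ lie within $c|\eta x|$ of $\eta x$ and $(\eta x)^*$, respectively. The second equation therefore gives $|\eta x|\le C|\dot u|$, and the first gives \eqref{eq:hess}.

\emph{Step 5: conclusion.} We have $\|u\|_x\le2|u|/\varsigma(x)$. The differential of $\mu_\C$ at $x$ is $\Omega$-dual to $\eta\mapsto\eta x$, so on the orthogonal complement of its kernel it has an inverse of norm at most $C/\varsigma(x)$. Since $\mu_\C$ is quadratic, the slice contains a holomorphic graph of bounded slope over the ball of radius $c\,\varsigma(x)$ in its tangent space at $x$. By \eqref{eq:hess}, the coefficients of our tensor in this chart extend to bounded holomorphic functions on the product of the complexified ball with the disc $\Lambda|t|<c$. At the centre, $g^Q$ is the Euclidean metric. Cauchy's estimates give \eqref{eq:coeff}. Finally, the Taylor expansion of $\Kcal$ to order $t^k$ involves only $K_1,\dots,K_k$.
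\end{proof}

\section{Construction of twistor lines before reduction}\label{sec:twistor}

The aim of this section is to construct one potential $K$, of the kind considered in Section~\ref{sec:perturb} and with $\Lambda=CL$, whose reductions are the Hitchin metrics.

\subsection{The gluing map}\label{sec:gluing}
For a tuple $A=(A_1,\dots,A_{n-1})$ of $r\times r$ matrices put
\[
\xi_A=\sum_{j<n}A_j\frac{dz}{z-p_j},\qquad A_n=-\sum_{j<n}A_j .
\]
For $|A|<c$ the equation $d\Psi+\xi_A\Psi=0$ has a solution $Y_jz_j^{-A_j}$ on $|z_j|\le\frac14$, where $Y_j=Y_j(A)$ is holomorphic in $z_j$ and $A$, and $Y_j=1+O(|A||z_j|)$. Let $\Psi(A)$ be the analytic continuation of $Y_nz_n^{-A_n}$. Let $\Sigma_c$ be the complement of the discs $|z_j|<\frac14$.

\begin{lemma}\label{lem:S}
On $\{L|A|<c\}$ there are holomorphic, conjugation equivariant matrix functions $T_j=1+O(L|A|)$, with $T_n=1$, such that the following holds for $A_j'=T_j^{-1}A_jT_j$, $j<n$.
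\begin{enumerate}
\item[(a)] $S=\Psi(A)\Psi(A'^*)^*$ is single-valued on $\Sigma_0$, and $\sum_{j<n}A_j'=\sum_{j<n}A_j$.
\item[(b)] $S=1+O(L|A|)$ on $\Sigma_c$, and $S=Y_j(A)\,|z_j|^{-2A_j}\,T_j\,Y_j(A'^*)^*$ for $|z_j|\le\frac14$.
\item[(c)] $T_j(A'^*)=T_j(A)^*$.
\item[(d)] The $1$-form $\sum_j\tr(A_j\,dT_j\,T_j^{-1})$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a base point on $|z_n|=\frac14$ that lies on no line through two finite punctures. Join it to the points of $\Sigma_c$ by straight segments, pushed out of the small discs. Along these paths $\sum_{j<n}\int|dz|/|z-p_j|\le CL$. By Gr\"onwall's inequality, $\Psi(A)=1+O(L|A|)$ along them. Following the segment towards $p_j$ we obtain $\Psi(A)=Y_jz_j^{-A_j}C_j(A)$, with $C_j=1+O(L|A|)$ holomorphic.

Consider the system
\[
A_j'=T_j^{-1}A_jT_j,\qquad T_j=C_j(A)\,C_j(A'^*)^*\qquad(j<n).
\]
It is a holomorphic fixed point problem for $A'$ with contraction constant $O(L|A|)$, so it has a unique small solution. With $(A,A',T)$ also $(A'^*,A^*,T^*)$ is a solution, which gives (c).

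Since $T_j\bar z_j^{-A_j'}=\bar z_j^{-A_j}T_j$, the formula in (b) holds for $j<n$. So $S$ has no monodromy along the corresponding loops, and these generate $\pi_1(\Sigma_0)$. The absence of monodromy at infinity means $e^{2\pi iA_n}=e^{2\pi iA_n'}$, where $A_n'=-\sum_{j<n}A_j'$. Both matrices are small, so $A_n=A_n'$. This proves (a) and (b).

For (d), let $\delta_1,\delta_2$ be constant holomorphic vector fields on the space of tuples $A$. Put $\Psi'=\Psi(A'^*)^*$ and $\xi'=\sum_{j<n}A_j'\,d\bar z/(\bar z-\bar p_j)$. The local functions $f_a=\Psi^{-1}\delta_a\Psi+\delta_a\Psi'\,\Psi'^{-1}$ are harmonic in $z$. Hence the single-valued form
\[
\beta=-\tr(f_1\partial f_2+f_2\bar\partial f_1)=\tr\bigl(\delta_1S\,S^{-1}\delta_2\xi_A+S^{-1}\delta_2S\,\delta_1\xi'\bigr)
\]
on $\Sigma_0$ is closed. Put $S_j=\epsilon^{-2A_j}T_j$ and $\chi_a=\delta_aS_j\,S_j^{-1}$. From (b) and $A_j'=S_j^{-1}A_jS_j$ we get, up to an error that vanishes like $\epsilon^{1/2}$,
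\[
\frac1{2\pi i}\oint_{|z_j|=\epsilon}\beta
=\tr\bigl(\chi_1\delta_2A_j-\chi_2\delta_1A_j-A_j[\chi_1,\chi_2]\bigr)
=-d\tr(A_j\,dS_j\,S_j^{-1})(\delta_1,\delta_2).
\]
Now $\tr(A_j\,dS_j\,S_j^{-1})=\tr(A_j\,dT_j\,T_j^{-1})-\log\epsilon\;d\tr A_j^2$, and the last term is exact. The $n$ contour integrals sum to zero, and $\epsilon\to0$ gives (d).
\end{proof}

For $x\in\MM$ with $L|x|^2<c$ put $A_j=v_{j1}w_{j1}$ for $j<n$. Let $\Theta(x)$ be obtained from $x$ by the substitution
\[
(v_{j1},w_{j1})\longmapsto(T_j^{-1}v_{j1},\,w_{j1}T_j),
\]
leaving the other arrows unchanged. The map $\Theta$ is holomorphic, odd and $G$-equivariant. It changes $\sum\tr(w_{jk}\,dv_{jk})$ by minus the closed form in (d). With $\sigma(v,w)=(w^*,v^*)$, Lemma~\ref{lem:S} therefore gives
\begin{equation}\label{eq:Theta}
\Theta(x)=x+O(L|x|^3),\qquad\Theta^*\Omega=\Omega,\qquad\mu_\C\circ\Theta=\mu_\C,\qquad\Theta\sigma\Theta=\sigma .
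\end{equation}

\subsection{Real holomorphic sections}
Let $\Wcal$ be the Banach algebra of absolutely convergent Fourier series on $|\lambda|=1$. Superscripts indicate the allowed powers of $\lambda$, and we use the same notation for matrix-valued loops. Put $f^\dagger(\lambda)=f(-\lambda)^*$, and write $[f]_0$ for the constant term. By expanding in power series, we can evaluate $\Theta,S,T_j,Y_j$ on small loops, with the same bounds as before.

In $\Lcal=\Wcal\otimes\MM$ let
\[
\Lcal_+=\{\bv\in\Wcal^{\ge0},\ \bw\in\Wcal^{\ge-1}\},\qquad
\Lcal_-=\{\bv\in\Wcal^{\le1},\ \bw\in\Wcal^{\le0}\}.
\]
The involution $(\bv,\bw)^\dagger=(\bw^\dagger,\bv^\dagger)$ exchanges these subspaces. Its fixed points in $\Lcal_+$ are the flat twistor lines
\[
\bx^0=(v-\lambda w^*,\ \lambda^{-1}w+v^*),\qquad x=(v,w)\in\MM .
\]
We have $\Lcal=\lambda\Lcal_+\oplus\lambda^{-1}\Lcal_-$. Let $\Pi$ be the projection to the first summand.

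\begin{proposition}\label{prop:ball}
On $\{L|x|^2<c\}$ there is a real analytic, $G$-equivariant map $x\mapsto\bx\in\bx^0+\lambda\Lcal_+$ with $\|\bx\|\le C|x|$ and $\Theta(\bx)=\bx^\dagger$. There are polynomials $K_k$ as in Section~\ref{sec:perturb}, with $\Lambda=CL$, such that $K=K^1$ satisfies
\begin{align}
\bx(\lambda)^*\Omega&=\lambda^{-1}\Omega+\partial\bar\partial K+\lambda\bar\Omega,\label{eq:twform}\\
\mu_\C(\bx(\lambda))&=\lambda^{-1}\mu_\C(x)+\mu^1(x)-\lambda\mu_\C(x)^*.\label{eq:twmoment}
\end{align}
Here $\bx(\lambda)^*\Omega$ denotes the pull-back under $x\mapsto\bx(\lambda)$.
\end{proposition}

\begin{proof}
Treat $x$ and $x^*$ in $\bx^0$ as independent variables $y,y'$. The two conditions $\bx\in\bx^0+\lambda\Lcal_+$ and $\Theta(\bx)\in\bx^0+\lambda^{-1}\Lcal_-$ are together equivalent to
\begin{equation}\label{eq:fix}
\bx=\bx^0-\Pi\bigl(\Theta(\bx)-\bx\bigr).
\end{equation}
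By \eqref{eq:Theta} this is a contraction for $L(|y|+|y'|)^2<c$. Its solution is holomorphic, odd and equivariant, and has norm $O(|y|+|y'|)$. If $y'=y^*$, then $\Theta(\bx)^\dagger$ satisfies the same two conditions, because $\Theta\sigma\Theta=\sigma$. So it equals $\bx$.

By \eqref{eq:Theta}, the left sides of \eqref{eq:twform} and \eqref{eq:twmoment} can be computed from either $\bx$ or $\Theta(\bx)$. They therefore contain only the powers $\lambda^{-1},1,\lambda$, with the stated outer coefficients. Write $-2i\tilde\omega$ and $\tilde\mu$ for the middle coefficients.

The form $\tilde\omega$ is closed, and it is real because $\sigma^*\Omega=-\bar\Omega$. If $\dim_\C\MM=2N$, then $(\bx(\lambda)^*\Omega)^{N+1}=0$. The coefficient of $\lambda^{-N}$ gives $\Omega^N\wedge\tilde\omega=0$, so $\tilde\omega$ has type $(1,1)$. Let $K$ be the unique potential with $\tilde\omega=\frac i2\partial\bar\partial K$ whose Taylor series has no purely holomorphic or antiholomorphic terms. It is real, even and invariant, and begins with $|x|^2$. The coefficients of $\tilde\omega$ are holomorphic and bounded for $L(|y|+|y'|)^2<c$. Cauchy's estimates give \eqref{eq:Kk} with $\Lambda=CL$.

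Finally let $\eta$ lie in the Lie algebra of $G$. Equivariance of $\bx$ and invariance of $K$ give $d\tr(\eta\tilde\mu)=\iota_{\eta}\partial\bar\partial K=d(\partial K(\eta x))$. Both functions vanish at the origin, so $\tilde\mu=\mu^1$.
\end{proof}

\subsection{The model solution at one puncture}\label{sec:leg}
We consider a single leg of the quiver and drop the index $j$. Let $(\bv_k,\bw_k)$ be the flat twistor line of $(v_k,w_k)$, $1\le k\le m$, and suppose that
\begin{equation}\label{eq:leg}
\bw_k\bv_k=\bv_{k+1}\bw_{k+1}+\theta_k\qquad(1\le k\le m),
\end{equation}
where $\bv_{m+1}=\bw_{m+1}=0$. Put $R=\bv_1\bw_1+\alpha_0$, $F_k=\operatorname{im}(v_1\cdots v_k)$ and $\rho=|\alpha_0|+\sum(|v_k|^2+|w_k|^2)$.

\begin{lemma}\label{lem:leg}
For all $s\ge0$ there is a factorization $e^{sR}=B_sB_s^\dagger$, smooth in $s$, with $B_s^{\pm1}\in\Wcal^{\ge0}$ and $\|B_s^{\pm1}\|\le Ce^{C\rho s}$. Moreover:
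\begin{enumerate}
\item[(a)] The metric $(B_s(0)B_s(0)^*)^{-1}$ is mutually bounded with the metric that scales the orthogonal complement of $F_{k+1}$ in $F_k$ by $e^{-\alpha_ks}$. The bounds may depend on the leg, but not on $s$.
\item[(b)] The matrix $\varphi_s=B_s(0)^{-1}v_1w_1B_s(0)$ satisfies
\[
|\varphi_s|^2\le\rho\sum|w_k|^2,\qquad\int_0^\infty|\varphi_s|^2ds=\sum|w_k|^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let each pair of arrows evolve by
\[
\dot v=\tfrac12(w^*wv-vww^*),\qquad\dot w=\tfrac12(wvv^*-v^*vw).
\]
For $X=\lambda^{-1}X_{-1}+X_0+\lambda X_1$ put $X_+=\frac12X_0+\lambda X_1$. Comparing coefficients shows that the flow can be written as
\[
\dot\bv=-(\bv\bw)_+\bv+\bv(\bw\bv)_+,\qquad\dot\bw=\bw(\bv\bw)_+-(\bw\bv)_+\bw .
\]
Thus $\bv\bw$ and $\bw\bv$ both solve Nahm's equation $\dot X=[X,X_+]$. This equation is unchanged by adding constant scalars, so \eqref{eq:leg} is preserved.

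Both $|v_k|^2$ and $|w_k|^2$ have derivative $|w_kv_k|^2-|v_kw_k|^2$. Since $w_kv_k=v_{k+1}w_{k+1}$, the sums telescope:
\begin{equation}\label{eq:decay}
\frac d{ds}\sum|v_k|^2=\frac d{ds}\sum|w_k|^2=-|v_1w_1|^2 .
\end{equation}
So the flow exists for all $s\ge0$ and stays in a compact set of solutions of \eqref{eq:leg}.

For every solution of \eqref{eq:leg}, all $v_k$ are injective. Indeed, if $v_ke=0$, then $w_{k+1}e=0$ by descending induction, and the constant term of \eqref{eq:leg} gives $\theta_k|e|^2\le0$. By compactness, the $v_k(s)$ are uniformly injective. From $v_{k+1}w_{k+1}=w_kv_k$ it follows that $\sum|w_k|^2$ is bounded by a multiple of $|v_1w_1|^2$ along the flow. By \eqref{eq:decay} it decays exponentially.

Define $B_s$ by $\dot B_s=B_sR(s)_+$ and $B_0=1$. Then $R(s)=B_s^{-1}RB_s$. Since $R(s)=R(s)_++(R(s)_+)^\dagger$, the product $B_sB_s^\dagger$ has derivative $RB_sB_s^\dagger$, so it equals $e^{sR}$. The norm bound follows from Gr\"onwall's inequality. We have $\varphi_s=v_1(s)w_1(s)$, so (b) follows from \eqref{eq:decay}.

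For (a), put $M_k=v_{k+1}v_{k+1}^*-w_{k+1}^*w_{k+1}+\alpha_k$. Then $M_0=[R(s)]_0$ and $2\dot v_k=-M_{k-1}v_k+v_kM_k$. For $e=v_1(0)\cdots v_k(0)f\in F_k$ this gives
\[
B_s(0)^{-1}e=v_1(s)\cdots v_k(s)f(s),\qquad 2\dot f=-M_kf,\quad f(0)=f .
\]
As $M_k\ge\alpha_k-|w_{k+1}|^2$ and $|w_{k+1}|^2$ is integrable, $e^{\alpha_ks}|B_s(0)^{-1}e|^2$ is bounded. This is the upper bound in (a). By \eqref{eq:leg} we have $\tr R=0$, so both metrics have determinant one. The lower bound follows.
\end{proof}

\subsection{Harmonic metrics}
We need an elementary case of loop group factorization. By the implicit function theorem, a loop $f=f^\dagger$ with $\|f-1\|<c$ can be written, analytically in $f$, as $f=bb^\dagger$ with $b^{\pm1}\in\Wcal^{\ge0}$ and $\|b-1\|\le C\|f-1\|$. By Liouville's theorem, any factorization $bb^\dagger$ with $b^{\pm1}\in\Wcal^{\ge0}$ is unique up to right multiplication of $b$ by a constant unitary matrix.

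\begin{theorem}\label{thm:reduction}
Let $x$ be stable, with $L|x|^2<c$, $\mu_\C(x)=0$ and $\mu^1(x)=\theta(\alpha)$. Then $\Gamma(x)\in\Mcal(\alpha)$ has energy
\begin{equation}\label{eq:energy}
\Ecal(\Gamma(x))=|w|^2\bigl(1+O(L|x|^2)\bigr).
\end{equation}
On every smooth family of such points with fixed $\alpha$, the pull-backs of $\omega^{\Hit}$ and of $\frac i2\partial\bar\partial K$ agree.
\end{theorem}

\begin{proof}
The hypotheses imply $|\alpha|\le C|x|^2<1$. Let $\bx=(\bv,\bw)$ be the loop of Proposition~\ref{prop:ball}. By \eqref{eq:twmoment} we have $\mu_\C(\bx)=\theta$. Hence the loops $R_j=\bv_{j1}\bw_{j1}+\alpha_{j0}$ sum to zero. They are the residues of a logarithmic form $\xi$ with values in $\Wcal^{\ge-1}$, whose $\lambda^{-1}$-coefficient is the Higgs field $\Phi$ of $\Gamma(x)$.

Evaluate $S,T_j,Y_j$ at the loops $A_j=\bv_{j1}\bw_{j1}$, $j<n$, and put
\[
\mathbf S=\prod_{j<n}|z-p_j|^{-2\alpha_{j0}}\,S .
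\]
The equation $\Theta(\bx)=\bx^\dagger$ gives $A'=A^\dagger$ and $T_j=T_j^\dagger$. So locally $\mathbf S=\Psi\Psi^\dagger$ for a solution of $d\Psi+\xi\Psi=0$. On $|z_j|\le\frac14$ we have
\[
\mathbf S=e^{2\phi_j}\,Y_j\,e^{sR_j}\,T_j\,Y_j^\dagger,\qquad s=-2\log|z_j|,
\]
with a smooth real function $\phi_j$ that does not depend on $\lambda$.

\emph{Step 1: factorization.} We show that near every point of $\Sigma_0$ we can write $\mathbf S=BB^\dagger$ with $B^{\pm1}\in\Wcal^{\ge0}$. On $\Sigma_c$ this holds because $S$ is close to $1$.

For the disc at $p_j$, factor $T_j=bb^\dagger$ with $b=1+O(L|x|^2)$. In the $j$-th leg of $\bx$ replace the first pair by $(b^{-1}\bv_{j1},\bw_{j1}b)$. Since $\Theta(\bx)=\bx^\dagger$, the new leg is fixed by $\dagger$. It is therefore the flat twistor line of the leg of $x$ with first pair $(b(0)^{-1}v_{j1},w_{j1}b(0))$. It satisfies \eqref{eq:leg}, with $R=b^{-1}R_jb$. Lemma~\ref{lem:leg} gives $e^{sR_j}T_j=bB_s(bB_s)^\dagger$, and $\|B_s^{\pm1}\|\le C|z_j|^{-1/4}$ if $c$ is small. Hence
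\[
\hat Y=(bB_s)^{-1}Y_j\,bB_s=1+O(|x|^2|z_j|^{1/2}).
\]
Thus $\hat Y\hat Y^\dagger=\hat b\hat b^\dagger$ with $\hat b=1+O(|x|^2|z_j|^{1/2})$. On the whole punctured disc we may take
\begin{equation}\label{eq:B}
B=e^{\phi_j}\,b\,B_s\,\hat b .
\end{equation}

\emph{Step 2: the harmonic metric.} The metric $h=(B(0)B(0)^*)^{-1}$ is well defined on $\Sigma_0$. It is tame by \eqref{eq:B} and Lemma~\ref{lem:leg}(a). The frame $U=B^{-1}\Psi$ satisfies $UU^\dagger=1$. So the connection form
\[
B^{-1}\xi B+B^{-1}dB=-dU\,U^{-1}
\]
changes sign under $\dagger$. It also lies in $\Wcal^{\ge-1}$. It therefore equals $\lambda^{-1}\varphi+a+\lambda\varphi^*$, where $\varphi=B(0)^{-1}\Phi B(0)$, $a=-a^*$ and $a^{0,1}=B(0)^{-1}\bar\partial B(0)$. This is $\nabla^\lambda$ written in the $h$-unitary frame $B(0)$. Hence $h$ is the harmonic metric, and $\nabla^\lambda$ is gauge equivalent to $d+\xi(\lambda)$ for $|\lambda|=1$.

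\emph{Step 3: the energy.} The residues of $\Phi$ are $O(|x||w|)$. On $\Sigma_c$ the metric $h$ is a scalar multiple of a metric close to the standard one, and the area integral of $|z-p_j|^{-2}$ is $O(L)$. So $\Sigma_c$ contributes $O(L|x|^2|w|^2)$. On the disc at $p_j$, formula \eqref{eq:B} gives
\[
\varphi=\bigl(\varphi_s+O(|x||w||z_j|^{1/2})\bigr)\frac{dz_j}{z_j}.
\]
The measure $\frac i{2\pi}|z_j|^{-2}dz_j\wedge d\bar z_j$ pushes forward to $ds$. By Lemma~\ref{lem:leg}(b), the disc contributes $\sum_k|w_{jk}|^2+O(L|x|^2|w|^2)$. This proves \eqref{eq:energy}.

\emph{Step 4: the K\"ahler form.} Fix $\lambda$ with $|\lambda|=1$. Each leg of $\bx(\lambda)$ satisfies the equations \eqref{eq:leg}. By descending induction, $\bw_{jk}\bv_{jk}$ is diagonalizable with positive eigenvalues, and $V_{j,k-1}=\operatorname{im}\bv_{jk}\oplus\ker\bw_{jk}$. So $R_j$ is semisimple with eigenvalues $\alpha_{jk}$, and the solutions on the $j$-th leg form a single orbit of $\prod_{k\ge0}\mathrm{GL}(V_{jk})$.

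A variation $\delta_1$ of this leg is thus generated by an element of the Lie algebra of that group. Let $X_j$ be its component at $V_0$. The moment maps at the other vertices of the leg are constant, so
\[
\Omega(\delta_1\bx,\delta_2\bx)=\sum_j\tr(X_j\,\delta_2R_j).
\]
By Step 2 and \eqref{eq:KKS}, this equals $\varpi_\lambda(\delta_1,\delta_2)$. Taking constant terms and using \eqref{eq:twform} gives $-2i\omega^{\Hit}=\partial\bar\partial K$.
\end{proof}

\section{The sharp semiclassical limit}\label{sec:limit}

We now combine Sections~\ref{sec:quiver} and~\ref{sec:twistor} to obtain the uniform expansion. We then describe its domain in terms of the Hitchin energy, and show that the resulting range and rate cannot be improved.

\subsection{The uniform expansion}

\begin{theorem}\label{thm:main}
For $r\ge2$ and $n\ge3$ there is a constant $C_0=C_0(r,n)$ with the following property. For all punctures, flag types and weights $\alpha$, there are real analytic symmetric tensors $g^{(k)}$ on $\Xcal_\alpha$ with
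\[
|g^{(k)}|\le(C_0L\varrho)^k,\qquad\varrho=|\alpha|+\Ecal^Q,
\]
such that for all $t>0$
\[
t^{-1}\Gamma_t^*g^{\Hit}=g^Q+\sum_{k\ge1}t^kg^{(k)}\qquad\text{on }\{C_0Lt\varrho<1\}.
\]
On this set $\Ecal\circ\Gamma_t=t\,\Ecal^Q\,(1+O(Lt\varrho))$. For $m\ge1$ we have
\[
|\nabla^mg^{(k)}|\le C_m\,\varsigma^{-m}(C_0L\varrho)^k,
\]
with $C_m=C_m(r,n)$. The function $\varsigma$ is positive, and $\varsigma^2\ge c\,\Delta(\alpha)$ on all of $\Xcal_\alpha$.
\end{theorem}

\begin{proof}
Let $x\in Z_\alpha^{\reg}$. Apply Proposition~\ref{prop:perturb} to the polynomials $K_k$ of Proposition~\ref{prop:ball}. By Lemma~\ref{lem:size}(a), this is possible when $Lt\varrho<c$.

We have $K^t(y)=t^{-1}K(\sqrt t\,y)$. So for $y$ in the slice near $x$, the point $\sqrt t\,\tilde y$ satisfies $\mu_\C=0$ and $\mu^1=\theta(t\alpha)$. It lies in the complex orbit of $\sqrt t\,y$, hence it is stable and represents $\Gamma_t(y)$. By Theorem~\ref{thm:reduction}, the form $t^{-1}\Gamma_t^*\omega^{\Hit}$ is the pull-back of $\frac i2\partial\bar\partial K^t$ under $y\mapsto\tilde y$. Since $\Gamma_t$ is holomorphic, Proposition~\ref{prop:perturb} gives the expansion and the bounds at $x$. The coefficients are determined by the left side of the expansion, so they are globally defined.

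The energy estimate follows from \eqref{eq:energy} and $|\gamma(x,t)|\le CLt\varrho$. The bound on $\varsigma$ is Lemma~\ref{lem:size}(c).
\end{proof}

\subsection{Energy}
The next statement shows that Theorem~\ref{thm:main} covers entire sublevel sets of the Hitchin energy.

\begin{proposition}\label{prop:energy}
Every point of $\Mcal(t\alpha)$ with $L(t|\alpha|+\Ecal)<c$ equals $\Gamma_t(x)$ for some $x\in\Xcal_\alpha$ with $C_0Lt\varrho(x)<1$ and $\frac12\Ecal\le t\,\Ecal^Q(x)\le2\Ecal$.
\end{proposition}

\begin{proof}
By scaling we may take $t=1$.

Suppose that $E$ is not trivial. Then it has a nonzero holomorphic section $e$ with a zero in $\Sigma_0$. By tameness, $\log|e|_h^2-a_j\log|z_j|^2$ is bounded near $p_j$ for some $a_j\ge\alpha_{j0}$. Away from the zeros of $e$, the self-duality equation gives
\[
i\partial\bar\partial\log|e|_h^2\ge-i\tr(\Phi\wedge\Phi^{*_h}).
\]
Integrating by the Poincar\'e--Lelong formula yields $1+\sum a_j\le\Ecal$. So $1\le|\alpha|+\Ecal$, contrary to the hypothesis. By Proposition~\ref{prop:Gamma}, our point is $\Gamma(x)$ with $x\in Z_\alpha^{\reg}$.

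By Theorem~\ref{thm:main} there is $c_1=c_1(r,n)>0$ such that $L|x|^2\le c_1$ implies both conclusions. Assume that $L|x|^2>c_1$. For $0<s\le1$ let $x_s\in Z_\alpha^{\reg}$ represent $(E,s\Phi)$. The function $|x_s|^2$ is continuous. It is non-decreasing, because $\Ecal^Q$ is a multiple of the moment map of the circle action on $\Xcal_\alpha$. As $s\to0$, the traces of all nonempty products of arrows of $x_s$ tend to zero. Lemma~\ref{lem:size}(b), applied to an accumulation point, gives $\lim_{s\to0}L|x_s|^2\le CL|\alpha|<c_1$ if $c$ is small.

So $L|x_s|^2=c_1$ for some $s$. For this $s$,
\[
c_1\le CL\bigl(|\alpha|+\Ecal(E,s\Phi)\bigr)\le CL\bigl(|\alpha|+\Ecal(E,\Phi)\bigr)<Cc .
\]
This is impossible if $c$ is small.
\end{proof}

\subsection{The leading correction}
For the lower bound we need the first nonzero term of $K$. The Hamiltonians in the next lemma correspond to those of \cite{HHM2}. Let $D$ be the Bloch--Wigner function. It is continuous on $\CP^1$, vanishes at $0,1,\infty$, is positive on the upper half plane, and satisfies
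\[
dD(u)=\log|u|\,d\arg(1-u)-\log|1-u|\,d\arg u .
\]
For a function $H(A)$ we define $\partial H/\partial A_j$ by $dH=\sum_{j<n}\tr(\frac{\partial H}{\partial A_j}dA_j)$.

\begin{lemma}\label{lem:leading}
In each of the following cases, $K_k=0$ for $1\le k<\kappa$ and $K_\kappa=-[H_\kappa(\bx^0)]_0$, where $H_\kappa$ is viewed as a function on $\MM$ through $A_j=v_{j1}w_{j1}$.
\begin{enumerate}
\item[(a)] For arbitrary punctures, $\kappa=1$ and
\[
H_1=\ell\,\tr\Bigl(\sum_{j<n}A_j\Bigr)^2-\sum_{i<j<n}\log|p_i-p_j|^2\,\tr(A_iA_j).
\]
\item[(b)] For $n=4$ and $\ell=0$, $\kappa=2$ and $H_2=\pm2iD(e^{i\pi/3})\tr([A_1,A_2]A_3)$.
\item[(c)] For $n=3$, $\kappa=3$ and $H_3=-\zeta(3)\tr([A_1,A_2]^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $T_j=1+\partial H_\kappa/\partial A_j$ up to terms of degree greater than $\kappa$ in $A$. Denote homogeneous parts by superscripts. By Lemma~\ref{lem:S}, the function $S^{(k)}$ solves $\partial S^{(k)}=-\xi_AS^{(k-1)}$, grows at most like a power of a logarithm, and differs by $o(1)$ from $(|z_n|^{-2A_n})^{(k)}$ at infinity. By Liouville's theorem these properties determine it. Moreover $T_j^{(k)}=\lim_{z\to p_j}(|z_j|^{2A_j}S)^{(k)}$.

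With $l_i=\log|z-p_i|^2$ we find $S^{(1)}=\sum_{i<n}(2\ell-l_i)A_i$, which gives (a). Let $\ell=0$, and put $u_{ij}=(z-p_i)/(p_j-p_i)$. Then $4i\,\partial D(u_{ij})=l_i\partial l_j-l_j\partial l_i$, and hence
\[
S^{(2)}=\tfrac12(S^{(1)})^2-2i\sum_{i<j<n}D(u_{ij})[A_i,A_j].
\]
So $T_k^{(1)}=0$, and $T_k^{(2)}$ is the value of the second term at $p_k$. This gives (b), and shows that $T_k^{(2)}=0$ for $n=3$.

Let $n=3$ and $p_2=1$. By their construction from iterated integrals, the $T_j^{(3)}$ are linear combinations of words in $A_1,A_2$ with coefficients independent of $r$. By Lemma~\ref{lem:S}(d), $T_j^{(3)}=\partial H/\partial A_j$ for $H=\frac14\sum\tr(A_jT_j^{(3)})$. If $A_1$ and $A_2$ commute, then $S=|z|^{-2A_1}|z-1|^{-2A_2}$ and $H=0$. The only two cyclic words of length four with the same letters are $A_1^2A_2^2$ and $A_1A_2A_1A_2$. Thus $H=a\tr([A_1,A_2]^2)$ for a constant $a$, and the word $A_1^2A_2$ has coefficient $-2a$ in $T_2^{(3)}$.

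The coefficients $f_k$ of $A_1^kA_2$ in $S$ satisfy $f_0=-l_2$ and $z\partial_zf_{k+1}=-f_k$. The single-valued solutions with the required growth and asymptotics are
\begin{align*}
f_1&=-\Li_2(z)+\Li_2(\bar z)-l_1\Li_1(\bar z),\\
f_2&=\Li_3(z)+\Li_3(\bar z)-l_1\Li_2(\bar z)+\tfrac12l_1^2\Li_1(\bar z).
\end{align*}
Indeed, the inversion formulas on the negative real axis give $f_1=\frac12l_1^2+o(1)$ and $f_2=-\frac16l_1^3+o(1)$. Hence $-2a=f_2(1)=2\zeta(3)$, which gives (c).

It remains to pass from $T_j$ to $K$. In each case $\Theta(x)=x+N(x)+\dots$, where $N$ has degree $2\kappa+1$ and $\Omega(N,\cdot)=-dH_\kappa$. By \eqref{eq:fix}, the lowest correction to $\bx(\lambda)^*\Omega$ is $-d\,\Omega(\Pi N(\bx^0),d\bx^0)$. Both $\lambda\Lcal_+$ and $\lambda^{-1}\Lcal_-$ are isotropic for $[\Omega(\cdot,\cdot)]_0$, and they contain $\bar\partial\bx^0$ and $\partial\bx^0$, respectively. Therefore
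\[
[\Omega(\Pi N,d\bx^0)]_0=[\Omega(N,\partial\bx^0)]_0=-\partial[H_\kappa(\bx^0)]_0 ,
\]
and $\partial\bar\partial K_\kappa=-\partial\bar\partial[H_\kappa(\bx^0)]_0$. With $J(v,w)=(-w^*,v^*)$ we have
\begin{equation}\label{eq:J}
H_\kappa(\bx^0)=\lambda^{-\kappa-1}H_\kappa(x+\lambda Jx).
\end{equation}
So $[H_\kappa(\bx^0)]_0$ has bidegree $(\kappa+1,\kappa+1)$ in $(x,x^*)$, and the formula for $K_\kappa$ follows.
\end{proof}

\begin{lemma}\label{lem:nonzero}
Assume that the flags are full and $(r,n)\ne(2,3)$. Let $H$ be $H_2$ with $n=4$, or $H_3$ with $n=3$, or
\[
H=\tr\Bigl(\sum_{j<n}A_j\Bigr)^2-\sum_{i<j<n}c_{ij}\tr(A_iA_j)
\]
with $n\ge4$ and constants $c_{ij}=c_{ji}$ that are not all equal. Then $[H(\bx^0)]_0$ does not vanish identically on $Z_0^{\reg}$.
\end{lemma}

\begin{proof}
We use two results of Crawley-Boevey \cite[Theorems 1.2 and 8.1]{CB}. They imply that, for a dimension vector in the fundamental region, $\mu_\C^{-1}(0)$ is irreducible and its general point is simple, apart from three exceptional types. In these the dimension vector is a proper multiple of the minimal imaginary root of an extended Dynkin quiver, or it has two adjacent entries $1$, or the quiver contains such a proper multiple that is joined to the rest by a single arrow, whose other end has dimension $1$.

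Our dimension vector lies in the fundamental region, because $2r\le n(r-1)$. Its entries $1$ are exactly the ends of the $n\ge3$ legs, so it is not exceptional. Thus simple points are dense in $\mu_\C^{-1}(0)$.

Every $n$-tuple of nilpotent matrices with sum zero comes from a point of $\mu_\C^{-1}(0)$, by choosing compatible full flags. With elementary matrices $E_{ab}$, and $e=E_{12}$, $f=E_{21}$, $h=[e,f]$, the following such tuples have $H\neq0$.
\begin{itemize}
\item For $H_2$, take $(-2e,\ 2f,\ h+e-f,\ -h+e-f)$.
\item For $H_3$, take $A_1=E_{12}+E_{23}$, $A_2=E_{21}-E_{32}$ and $A_3=-A_1-A_2$. Here $[A_1,A_2]=E_{11}-2E_{22}+E_{33}$.
\item In the last case, choose distinct $i,j,k<n$ with $c_{ij}\ne c_{ik}$. Take $A_i=-A_n=e$, $A_j=-A_k=f$, and all other matrices zero.
\end{itemize}
So $H$ is nonzero at some simple point, and by the Kempf--Ness theorem at some point of $Z_0^{\reg}$.

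The unit quaternions act on $\MM$ through $i$ and $J$. They commute with $G$ and preserve $Z_0^{\reg}$. The map sending $x$ to the binary form $(a,b)\mapsto H(ax+bJx)$ is equivariant for this action. Binary forms of a fixed degree are an irreducible representation of $\mathrm{SU}(2)$. The image of $Z_0^{\reg}$ is nonzero, so it spans this representation. In particular the middle coefficient does not vanish on it. By \eqref{eq:J}, that coefficient is $[H(\bx^0)]_0$.
\end{proof}

\subsection{The optimal range and rate}
Put
\[
\Err(t\alpha,\delta)=\sup\bigl\{\,|\hat g_t-g^Q|(x)\;:\;x\in\Xcal_\alpha,\ \Ecal(\Gamma_t(x))\le\delta\,\bigr\},
\]
with $\sup\emptyset=0$. By scaling, it depends on $t$ and $\alpha$ only through $t\alpha$. Define
\[
\varepsilon(\delta)=\ell\delta+\delta^2\quad\text{if }n\ge4,\qquad\varepsilon(\delta)=\delta^3\quad\text{if }n=3 .
\]

\begin{theorem}\label{thm:sharp}
There are $c,C>0$, depending only on $r$ and $n$, such that the following holds for all punctures and weights.
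\begin{enumerate}
\item[(a)] If $L(|\alpha|+\delta)\le c$, then $\Err(\alpha,\delta)\le C\,\varepsilon(|\alpha|+\delta)$.
\item[(b)] Assume that the flags are full and $(r,n)\neq(2,3)$. If $L\delta\le c$ and $|\alpha|\le c\,\delta$, then $\Err(\alpha,\delta)\ge c\,\varepsilon(\delta)$.
\end{enumerate}
\end{theorem}

In the excluded case $(r,n)=(2,3)$ the moduli space has dimension zero.

\begin{proof}
(a) By Proposition~\ref{prop:energy}, Theorem~\ref{thm:main} applies with $t=1$ on the set in question, and there $\varrho\le2(|\alpha|+\delta)$. If $n=3$, then $L=1$ and $g^{(1)}=g^{(2)}=0$ by Lemma~\ref{lem:leading}(c), which gives the claim.

Let $n\ge4$. By Lemma~\ref{lem:leading}(a), the sequence $K_1,0,0,\dots$ satisfies \eqref{eq:Kk} with $\Lambda=C\ell$. Proposition~\ref{prop:perturb} then gives $|g^{(1)}|\le C\ell\varrho$. The remaining terms contribute at most $CL^2\varrho^2$. This is at most $C(\ell\varrho+\varrho^2)$, because $\ell\varrho\le1$.

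(b) Suppose not. Then there is a sequence of punctures, weights $\alpha_\nu$ and numbers $\delta_\nu$ such that, with $\varepsilon_\nu=\varepsilon(\delta_\nu)$,
\[
L_\nu\delta_\nu\to0,\qquad|\alpha_\nu|/\delta_\nu\to0,\qquad\Err(\alpha_\nu,\delta_\nu)/\varepsilon_\nu\to0 .
\]
We use the weights $\alpha_\nu/\delta_\nu$ and the parameter $t=\delta_\nu$. The levels $\theta_\nu=\theta(\alpha_\nu/\delta_\nu)$ tend to zero. Write the potentials as $K^{\delta_\nu}=\langle y,y'\rangle+\varepsilon_\nu\psi_\nu$.

We claim that a subsequence of $\psi_\nu$ converges locally uniformly on $\MM\oplus\MM^*$ to a polynomial $\psi$. For $n=3$ the limit is $\psi=K_3$. For $n\ge4$ we may assume that $\ell_\nu\delta_\nu/\varepsilon_\nu\to a$ and $\delta_\nu^2/\varepsilon_\nu\to b$, where $a+b=1$.
\begin{itemize}
\item If $a>0$, we may also assume that $\log|p_i-p_j|^2/\ell_\nu\to c_{ij}$. These limits have minimum $0$ and maximum $2$. So $H_1/\ell_\nu$ tends to a function $H$ as in Lemma~\ref{lem:nonzero}. If $a=0$, the term $k=1$ tends to zero.
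\item If $b=0$, then $L_\nu^2\delta_\nu^2/\varepsilon_\nu\to0$, and the terms $k\ge2$ tend to zero.
\item If $b>0$, then $\ell_\nu\to0$. So $n=4$ and the punctures subconverge to an equianharmonic configuration. The polynomial $K_2$ depends continuously on the punctures, and the terms $k\ge3$ tend to zero.
\end{itemize}
Thus $\psi=-a[H(\bx^0)]_0-b[H_2(\bx^0)]_0$, where a term with zero coefficient is omitted.

By Lemma~\ref{lem:nonzero} there is in all cases a point $x\in Z_0^{\reg}$, which we scale so that $|x|=\frac12$, at which some homogeneous component of $\psi$ is nonzero. For $s\in\C^*$, the value of $\psi$ at $sx$ is then a nonzero polynomial in $|s|^2$ without constant term. It is not a harmonic function of $s$ on any open set.

For $y$ near $x$, a small level $\theta$ and a small invariant holomorphic function $\chi$, let $\Kcal(y;\theta,\chi)$ be the critical value near $\gamma=0$ of
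\[
\langle e^\gamma y,y^*\rangle+\chi(e^\gamma y,y^*)-\tr(\theta\gamma).
\]
Here $\chi$ ranges over a Banach space of bounded functions on a fixed ball. Since $q$ is nondegenerate at $x$, the implicit function theorem shows that $\Kcal$ is analytic in all its arguments. Its derivative in $\chi$ at $\chi=0$ is evaluation at the point of the complex orbit of $y$ where $\mu=\theta$. Hence
\[
f_\nu=\varepsilon_\nu^{-1}\bigl(\Kcal(\,\cdot\,;\theta_\nu,\varepsilon_\nu\psi_\nu)-\Kcal(\,\cdot\,;\theta_\nu,0)\bigr)
\]
converges in $C^2$ near $x$ to a function $f$. As $sx\in Z_0$, we have $f(sx)=\psi(sx,\bar sx^*)$ for $s$ near $1$.

By Step 3 in the proof of Proposition~\ref{prop:perturb} and by Theorem~\ref{thm:reduction}, the form $\frac i2\varepsilon_\nu\partial\bar\partial f_\nu$ on $\mu_\C^{-1}(0)$ is the pull-back of the difference of the K\"ahler forms of $\hat g_{\delta_\nu}$ and $g^Q$. By \eqref{eq:energy}, the Higgs bundles corresponding to points near $x$ have energy at most $\delta_\nu$. So this form is bounded near $x$ by a fixed multiple of $\Err(\alpha_\nu,\delta_\nu)$, which is $o(\varepsilon_\nu)$. Therefore $f$ is pluriharmonic on $\mu_\C^{-1}(0)$ near $x$, and $f(sx)$ is harmonic in $s$. This is a contradiction.
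\end{proof}

\begin{corollary}
Fix $\alpha$ and a function $\delta(t)>0$. The punctures may be fixed, or may depend on $t$ in such a way that $tL\to0$.
\begin{enumerate}
\item[(a)] If $L\delta(t)\to0$, then for small $t$ the set $\{\Ecal\le\delta(t)\}\subset\Mcal(t\alpha)$ lies in the image of $\Gamma_t$, and $\hat g_t-g^Q\to0$ uniformly on its preimage. If $\Delta(\alpha)>0$, all covariant derivatives converge uniformly as well.
\item[(b)] If the flags are full and $(r,n)\ne(2,3)$, then $\hat g_t-g^Q\to0$ uniformly on $\Gamma_t^{-1}\{\Ecal\le\delta(t)\}$ only if $L\delta(t)\to0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Proposition~\ref{prop:energy} and Theorem~\ref{thm:main}. For (b), suppose that $L\delta(t)\ge a>0$ along a sequence $t\to0$, where we may take $a\le c$. Eventually $t|\alpha|\le ca/L$. Theorem~\ref{thm:sharp}(b) then gives
\[
\Err(t\alpha,\delta(t))\ge\Err(t\alpha,a/L)\ge c\,\varepsilon(a/L).
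\]
The right side has a positive lower bound independent of the punctures.
\end{proof}

\appendix
\section{A linear estimate for quiver representations}\label{app}

This appendix proves the estimate used in Proposition~\ref{prop:perturb}. The form $q$ can be arbitrarily close to degenerate. Nevertheless its inverse is uniformly bounded on functionals that come from invariant functions.

\begin{lemma}\label{lem:key}
Let $x\in Z_\alpha^{\reg}$ with $|x|=1$, and use the norms \eqref{eq:norms}. Let $f$ be a holomorphic, $\gc$-invariant function on $\{|y|,|y'|<10\}\subset\MM\oplus\MM^*$ whose mixed Hessian $B=\partial_y\partial_{y'}f$ has norm at most $M$. Let $\|y\|_x,\|y'\|_x<10$, and define $\gamma\in\gc$ by
\[
q(\gamma,\eta)=\partial_yf(y,y')(\eta y)\qquad\text{for all }\eta\in\mathfrak a .
\]
Then $\|\gamma\|_x\le CM$.
\end{lemma}

\begin{proof}
Put $m^\eta=\partial_yf(\eta y)$. By invariance also $m^\eta=-\partial_{y'}f(\eta y')$. The two expressions give
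\begin{equation}\label{eq:dm}
\partial_{y'}m^\eta=B(\eta y,\cdot),\qquad\partial_ym^\eta=-B(\cdot,\eta y').
\end{equation}
Write $\gamma=\gamma_1+i\gamma_2$ with $\gamma_1,\gamma_2$ Hermitian. Since $q$ is real on Hermitian elements, $|q(\gamma_k,\eta)|\le|m^\eta(y,y')|$ whenever $\eta$ is Hermitian or skew-Hermitian.

\emph{The operator norm.} Let $P\in\mathfrak a$ be an orthogonal projection. It acts on $\MM^*$ as a Hermitian operator with eigenvalues $0,\pm1$. Let $y_0'$ be the component of $y'$ in its kernel. Then $|y'-y_0'|=|Py'|$ and $m^P(y,y_0')=0$. Integrating \eqref{eq:dm} along the segment from $y_0'$ to $y'$ gives
\[
|m^P(y,y')|\le M|Py||Py'|\le100M|Px|^2 .
\]
Take for $P$ a spectral projection of $\gamma_k$ as in \eqref{eq:gap}. Since $Px\ne0$, every gap in the spectrum of $\gamma_k$ has length at most $100M$. Hence $|\gamma_k|\le CM$.

\emph{The adjoint action.} Let $\eta,\eta'$ be Hermitian. Differentiating the equivariance of $m$ and using \eqref{eq:dm}, we get
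\[
m^{[\eta,\eta']}=B(\eta y,\eta'y')-B(\eta'y,\eta y').
\]
Therefore $|q(\gamma_k,[\eta,\eta'])|\le200M|\eta x||\eta'x|$. On the other hand,
\[
\langle\eta\eta'\gamma_kx,x^*\rangle=q(\eta,[\eta',\gamma_k])-\langle\gamma_k\eta'x,\eta x^*\rangle ,
\]
and by \eqref{eq:star} the last term is at most $|\gamma_k||\eta x||\eta'x|$ in absolute value. Antisymmetrizing in $\eta,\eta'$ turns the left side into $q(\gamma_k,[\eta,\eta'])$. So the operator $T=i\operatorname{ad}\gamma_k$ satisfies
\[
|q(\eta,T\eta')-q(T\eta,\eta')|\le CM|\eta x||\eta'x| .
\]
Now $T$ is a real endomorphism of the space of trace-free Hermitian elements, on which $q$ is a Euclidean inner product. We have just shown that its $q$-skew part has norm at most $CM$. The eigenvalues of $T$ are purely imaginary, so in the Hilbert--Schmidt norm of $q$
\[
\|T_{\mathrm{sym}}\|^2-\|T_{\mathrm{skew}}\|^2=\tr T^2\le0 .
\]
Thus $T$ itself has norm at most $CM$. By \eqref{eq:star}, $|[\gamma_k,\eta]x|\le CM|\eta x|$ for all $\eta\in\gc$. This completes the proof.
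\end{proof}

\end{document}
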